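# Invariant theta functions for the elliptic $C_n^{(1)}$ face model in every rank and level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hasegawa, Ikeda and Kikuchi showed that two transfer matrices of the $C_2^{(1)}$ face model preserve the three-dimensional space of level one characters of $\widehat{\mathfrak{sp}}_4$. For every rank $n\ge2$ and every level $k\ge1$, we construct a space of vector-valued theta functions preserved by all fused transfer matrices of the $C_n^{(1)}$ face model on $2k$ sites, with arbitrary inhomogeneities. We compute its dimension in closed form. As a special case we obtain explicit commuting $(n-1)\times(n-1)$ matrix difference operators preserving the vectors of level one characters of $\widehat{\mathfrak{sp}}_{2n}$.

## 1. Introduction and results

### 1.1 Previous results

In type $A$, Hasegawa [H] realized Ruijsenaars' operators as transfer matrices and showed that they preserve spaces of affine characters. His method uses intertwining vectors, which are special to type $A$.

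Hasegawa, Ikeda and Kikuchi [HIK] treated the $C_2^{(1)}$ model of Jimbo, Miwa and Okado [JMO] on two fused sites. They computed two commuting operators $M_1(u),M_2(u)$ and proved that these preserve the span of the level one characters. Kikuchi [Ki] identified them with a specialization of van Diejen's operators and diagonalized them on this space.

For every affine root system and positive level, Komori [Ko] constructed scalar elliptic Ruijsenaars operators preserving the span of the characters. These come from Cherednik's root algebras, and his theorem does not cover the matrix-valued transfer matrices of the face model. For $\mathfrak{sl}_2$, Felder and Varchenko [FV] found resonance conditions on vector-valued functions that are compatible with the elliptic $R$-matrices.

To my knowledge, the only previous theorem on invariant theta functions for the $C_n^{(1)}$ face model with $n\geq2$ is the rank two, level one theorem of [HIK]. We remove both restrictions and determine the dimension. We do not diagonalize the operators.

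### 1.2 The model

Let $\Lambda=\mathbb Z+\tau\mathbb Z$ and $E=\mathbb C/\Lambda$, and write $\equiv$ for congruence modulo $\Lambda$. The odd Jacobi theta function $[x]$ satisfies
$$[x+l+m\tau]=(-1)^{l+m}e^{-\pi im^2\tau-2\pi imx}[x].$$
Fix $n\ge2$ and $h\in\mathbb C\setminus\mathbb Q\Lambda$, and put $c=-(n+1)h$.

Let $P=\{\pm1,\dots,\pm n\}$, with the conventions $e_{-j}=-e_j$ and $\lambda_{-j}=-\lambda_j$ for $\lambda\in\mathbb C^n$. Let $W$ be the group of signed permutations. Put
$$|\lambda|^2=\sum_{j=1}^n\lambda_j^2,\qquad D_p(\lambda)=\prod_{q\in P,\ q\ne p}[\lambda_p-\lambda_q].$$

For a *path* $\gamma=(p_1,\dots,p_m)\in P^m$, put
$$\nu^i=e_{p_1}+\dots+e_{p_i},\qquad \nu(\gamma)=\nu^m,\qquad \lambda^i=\lambda+h\nu^i,\qquad y_i=\lambda^{i-1}_{p_i}.$$
The path is *closed* if $\nu(\gamma)=0$. A *path function* is a family $g=(g_\gamma(\lambda))$ of meromorphic functions. It is *equivariant* if $g_{w\gamma}(w\lambda)=g_\gamma(\lambda)$ for all $w\in W$.

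The Boltzmann weights, in the gauge of [HIK, §3], define an operator $R=R(u)$ on path functions of length two. For $q\neq\pm p$,
$$(Rg)_{pp}=\frac{[c-u][u+h]}{[c][h]}\,g_{pp},\tag{1}$$
$$(Rg)_{pq}=\frac{[c-u]}{[c][h]}\cdot\frac{[h][\lambda_p-\lambda_q-u]\,g_{pq}+[u][\lambda_p-\lambda_q+h]\,g_{qp}}{[\lambda_p-\lambda_q]},\tag{2}$$
$$(Rg)_{p,-p}=\frac{[c-u][2\lambda_p+h-u]}{[c][2\lambda_p+h]}\,g_{p,-p}-\frac{[u]}{[c]}D_p(\lambda+he_p)\,S(\lambda,\lambda_p+h),\tag{3}$$
where
$$S(\lambda,x)=\sum_{r\in P}\frac{[x+\lambda_r+c-u]}{[x+\lambda_r]}\,\frac{g_{r,-r}}{D_r(\lambda)}.$$

On longer paths, $R_i(u)$ acts on steps $i,i+1$, with coefficients evaluated at $\lambda^{i-1}$. The Yang–Baxter equation holds ([JMO]; [HIK, Theorem 3]):
$$R_i(u)R_{i+1}(u+v)R_i(v)=R_{i+1}(v)R_i(u+v)R_{i+1}(u).$$
We attach a spectral parameter to each step and say that $R_i(v-v')$ *exchanges* the adjacent parameters $(v,v')$ into $(v',v)$.

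**Transfer matrices.** Fix $N=2k$ and $z\in\mathbb C^N$. Let $\mathcal C$ be the set of closed paths of length $N$.

Let $v\in\mathbb C^d$. Let $\Pi$ be any product of exchanges, possibly empty, taking a permutation $v'$ of $v$ to $v$. The image $U$ of $\Pi$, over the field of meromorphic functions, is a fused auxiliary space. Let $\mathcal R_v$ be the product of $dN$ exchanges taking $(v,z)$ to $(z,v)$.

For path functions $g,\Psi$ of lengths $d,N$, put
$$(g*\Psi)_{\beta\gamma}(\lambda)=g_\beta(\lambda)\,\Psi_\gamma(\lambda+h\nu(\beta)).$$
Given $\psi=(\psi_\gamma)_{\gamma\in\mathcal C}$, extend it to a function $\Psi$ on all paths. For $\gamma\in\mathcal C$ define
$$(\mathsf L_\gamma g)_\beta=\big(\mathcal R_v(g*\Psi)\big)_{\gamma\beta},\qquad (T_\Pi\psi)_\gamma=\operatorname{tr}(\mathsf L_\gamma|_U).$$
The Yang–Baxter equation shows that $\mathsf L_\gamma$ preserves $U$. Since $U$ is graded by $\nu(\beta)$, the trace does not depend on the extension $\Psi$.

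For $d=1$, $v=u$ and $\Pi=1$, this is the row-to-row transfer matrix $T(u)$. For fixed $z$, all the $T_\Pi$ commute by the standard argument [HIK, §5].

### 1.3 The space of theta functions

Let $Q$ be a quadratic polynomial on $\mathbb C^m$, taken modulo constants, whose quadratic part $Q_2$ has an integer symmetric matrix. A meromorphic function $f$ has *index* $Q$ if, for all $l\in\mathbb Z^m$,
$$f(x+l)=(-1)^{Q_2(l)}f(x),\qquad f(x+\tau l)=(-1)^{Q_2(l)}e^{-\pi i(Q(x+\tau l)-Q(x))/\tau}f(x).$$
Such functions are the meromorphic sections of a line bundle $L(Q)$ on $E^m$. Indices add under multiplication. For an integral linear form $\ell$, the function $[\ell(x)+b]$ has index $(\ell(x)+b)^2$.

*Level $k$* means index $2k|\lambda|^2$. Let $\pi:E^n\to E^n/W=\mathbb P^n$ be the quotient map. The entire $W$-invariant functions of level $k$ form the space $Th_k^W=H^0(\mathbb P^n,\mathcal O(k))$, which is spanned by the level $k$ characters of $\widehat{\mathfrak{sp}}_{2n}$.

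For $\gamma\in\mathcal C$, define
$$j_\gamma:E^n\to\mathbb P^n\times E^N,\qquad\lambda\mapsto(\pi(\lambda),y_1,\dots,y_N).$$
Let $Y$ be the reduced union of the images of these maps. Put
$$\mathcal L_z=\mathcal O(k)\boxtimes L\Big(\sum_{i=1}^N\big(ny_i^2+2(z_i-ih)y_i\big)\Big),\qquad \Theta(z)=H^0(Y,\mathcal L_z).$$

We identify a section with its pullbacks $\psi_\gamma$ under the $j_\gamma$. Thus $\Theta(z)$ consists of equivariant vectors of entire theta functions. Near each point of $Y$, the components must be restrictions of a single holomorphic section in the variables $(W\lambda,y_1,\dots,y_N)$.

### 1.4 New results

**Theorem A.** *Let $n\ge2$, $k\ge1$, and let $z\in\mathbb C^{2k}$ be arbitrary.*

1. *Every transfer matrix $T_\Pi$ preserves $\Theta(z)$.*
2. *We have*
$$\dim\Theta(z)=\frac1{4^n}\sum_{j=0}^n\binom{2j}{j}\binom{2n-2j}{n-j}(2n-4j)^{2k}.$$
3. *If $\lambda_p-\lambda_q\notin h\mathbb Z+\Lambda$ for all $p\ne q$, then the values $\psi(\lambda)$, $\psi\in\Theta(z)$, span $\mathbb C^{\mathcal C}$.*

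For example, the dimension is $2n(n+1)$ when $k=1$, and $3\cdot4^{2k-1}$ when $n=2$.

The setting of [HIK] is $z=(0,-h)$ with the two sites fused. Let $\mathcal E$ be the $(n-1)$-dimensional space of even entire functions of $x$ of index $(2n-4)x^2$. Put $x_p=\lambda_p+h/2$. For an $\mathcal E$-valued meromorphic function $f(\lambda;x)$, define
$$(\iota f)_{p,-p}(\lambda)=[2\lambda_p+2h]\,f(\lambda;x_p).$$

**Theorem B.** *Let $n\geq2$ and $z=(0,-h)$. The equation $T_\Pi\,\iota=\iota\,M_\Pi$ defines commuting difference operators $M_\Pi$ on $\mathcal E$-valued functions. They preserve $\mathcal E\otimes Th_1^W$, which has dimension $n^2-1$. The operator corresponding to $T(u)$ is*
$$
\begin{aligned}
(M_1(u)f)(\lambda;x)=\frac{[u][c-u-h]}{[c]^2[h]^2}\sum_{r\in P}\Big\{&[c-u][u+h]\frac{[x-x_r+h][x+x_r-h]}{[x-x_r][x+x_r]}\,f(\lambda+he_r;x)\\
&+[h]\big(b_r(x)+b_r(-x)\big)f(\lambda+he_r;x_r)\Big\},
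\end{aligned}\tag{4}
$$
*where*
$$b_r(x)=\frac{[x+x_r+c-u][x+x_r+u+h][x-x_r+h]}{[x+x_r][2x]}\prod_{q\ne\pm r}\frac{[x+x_q]}{[\lambda_r+\lambda_q]}.$$

For $n=2$ we have $\mathcal E=\mathbb C$. Evaluating the $r$-th summand of (4) at $x=x_r-h$ gives
$$M_1(u)f(\lambda)=\frac{[u][u+2h]^2[u+4h]}{[3h]^2[h]^2}\sum_r\prod_{q\ne\pm r}\frac{[\lambda_r+\lambda_q-h]}{[\lambda_r+\lambda_q]}\,f(\lambda+he_r),$$
as in [HIK, Theorem 1]. Their $M_2(u)$ is the case $v=(u,u-h)$, $\Pi=R(-h)$. Hence [HIK, Theorem 2] is contained in the case $n=2$ of Theorem B.

**Borrowed ideas.** Sections 2 and 3 are modelled on Soergel's Bott–Samelson bimodules. The trace argument in §4 is that of Hattori and Stallings. Section 5 adapts Macdonald's straightening of Hall–Littlewood functions, and a Wiener–Hopf argument in the style of Spitzer's identity. The statements we need from these theories are proved below.

## 2. Modules preserved by the $R$-matrix

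Fix $\lambda^\circ\in\mathbb C^n$, and let $\Sigma=\{\lambda^\circ_p:p\in P\}+h\mathbb Z+\Lambda$. This set is countable. Call a meromorphic function on $\mathbb C^m$ *regular* if it is holomorphic at every point of $\Sigma^m$.

For each $a\in\mathbb C$, choose $\theta_a(x)=\prod_{j=1}^n[x+b_j]$ with $\sum b_j=a$ and all $b_j\notin\Sigma$. This function has index $nx^2+2ax$ and no zeros on $\Sigma$.

For a generic $b$, put $\xi(x)=\wp(x+b)$ and $\rho(\lambda)=\prod_{p\in P}[\lambda_p+b]$. Then:

- $\xi$ is regular;
- $(\xi(x)-\xi(x'))/[x-x']$ is regular and has no zeros on $\Sigma^2$;
- $\rho\in Th_1^W$ has no zeros on $\Sigma^n$.

Let $A_k$ be the space of regular $W$-invariant functions of level $k$, and put $A=A_0$. Let $B(a_1,\dots,a_m)$ be the $A$-span of the path functions $\prod_i f_i(y_i)$, where each $f_i$ is regular of index $nx^2+2a_ix$.

In this section, all hyperplanes considered are understood to meet $\Sigma^n$.

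**Lemma 1.**

(a) *A function $(g_p)$ lies in $B(a)$ if and only if it is regular and equivariant, and $g_p$ has index $n\lambda_p^2+2a\lambda_p$.*

(b) *For $F\in A_k$, multiplication by $F(\lambda^j)$ maps $B(a_1,\dots,a_m)$ into*
$$A_k\,B(a_1+2kh,\dots,a_j+2kh,a_{j+1},\dots,a_m).$$

(c) *The module $B(a_1,\dots,a_m)$ has an $A$-basis which is also a basis of all path functions over the field of meromorphic functions.*

(d) *A function $(g_{pq})$ lies in $B(a_1,a_2)$ if and only if it is regular, equivariant, of index $\sum_{i=1}^2(ny_i^2+2a_iy_i)$, and satisfies*
$$\frac{g_{pq}}{\theta_{a_2}(\mu_q)}=\frac{g_{pr}}{\theta_{a_2}(\mu_r)}\quad\text{on }\mu_q\equiv\mu_r,\qquad\text{where }\mu=\lambda+he_p.\tag{5}$$

*Proof.* The conditions in (a) and (d) are clearly necessary.

(a) The functions $g_q/\theta_a(\lambda_q)$ are $\Lambda^n$-periodic. On $\lambda_q\equiv\lambda_r$, the reflection exchanging $q$ and $r$ fixes $\lambda$ modulo $\Lambda^n$. So the $q$-th and $r$-th functions agree there.

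It follows that the residues cancel in pairs in the Lagrange polynomial
$$\sum_q\frac{g_q}{\theta_a(\lambda_q)}\prod_{r\ne q}\frac{t-\xi(\lambda_r)}{\xi(\lambda_q)-\xi(\lambda_r)}.$$
Its coefficients therefore belong to $A$. Setting $t=\xi(\lambda_p)$ expresses $g$ as an $A$-combination of the functions $\theta_a\xi^j$ with $0\le j<2n$.

(b) If $g\in B(a)$, then $\rho(\lambda)^{-k}F(\lambda+he_p)g_p$ lies in $B(a+2kh)$ by (a). Apply this at steps $j,j-1,\dots,1$.

(c) Apply the proof of (a) from the last step backwards. This shows that the functions $\prod_i\theta_{a_i}(y_i)\xi(y_i)^{j_i}$ with $0\le j_i<2n$ span the module. They are independent over the meromorphic functions by the Vandermonde determinant, used one step at a time.

(d) For fixed $p$, form the Lagrange polynomial with nodes $\xi(\mu_q)$ and values $g_{pq}/\theta_{a_2}(\mu_q)$. By (5), its coefficients are regular. As functions of $p$ and $\lambda$, they lie in $B(a_1)$ by (a). ∎

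**Proposition 2.** *If $u=a_1-a_2-h$, then $R(u)B(a_1,a_2)\subset B(a_2+h,a_1-h)$.*

*Proof.* Let $g\in B(a_1,a_2)$. We verify the conditions of Lemma 1(d) for $Rg$. Equivariance is clear.

*Indices.* The index of the $(p,p)$ component depends only on $a_1+a_2$, which is unchanged. Both terms of (2) have index
$$n\lambda_p^2+n\lambda_q^2+2(a_2+h)\lambda_p+2(a_1-h)\lambda_q.$$

The function $g_{r,-r}$ has index $2n\lambda_r^2+2(u-c)\lambda_r$, and $D_r$ has index $2n\lambda_r^2+2|\lambda|^2$. So every summand of $S$ has index $2(c-u)x-2|\lambda|^2$.

The factor $D_p(\mu)$ has index $2n\lambda_p^2-4c\lambda_p+2|\lambda|^2$. Hence both terms of (3) have index $2n\lambda_p^2-2(u+c)\lambda_p$, as required.

*Regularity.* In (2), quasi-periodicity reduces the question to the hyperplane $\lambda_p=\lambda_q$. There $g_{pq}=g_{qp}$, so the numerator vanishes.

The function $\rho(\lambda)S(\lambda,x)$ is invariant under $W\ltimes\Lambda^n$. It is therefore even under reflection in each hyperplane of $\lambda_q\equiv\lambda_r$. Its poles along these hyperplanes are at most simple, so they are absent.

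In (3), the denominators $[\lambda_p+h+\lambda_r]$ with $r\ne\pm p$ cancel against $D_p(\mu)$. It remains to consider $2\lambda_p+h=l+m\tau$, where $\mu_p=-\lambda_p+l+m\tau$.

As a function of $\lambda_p$, $D_p$ is odd of index $(2n+2)\lambda_p^2$. On this hyperplane we therefore have $D_p(\mu)/D_p(\lambda)=-e^{2\pi imc}$. The residue of (3) is a multiple of
$$[c-u][l+m\tau-u]+e^{2\pi imc}[u][l+m\tau+c-u]=0.$$

*Condition (5).* If $q,r\ne\pm p$, it follows from equivariance as in Lemma 1(a). Three cases remain. In the first two, translation by $\Lambda^n$ lets us replace the congruence by an equality.

(i) Suppose $\mu_p=\mu_q$ with $q\ne\pm p$. Then $\lambda_p-\lambda_q=-h$ and $g_{pq}=g_{pp}$. So (2) equals (1).

(ii) Suppose $\mu_{-p}=\mu_q$ with $q\ne\pm p$. Then $\lambda_p+\lambda_q+h=0$, and (5) gives $g_{p,-p}=g_{pq}$ and $g_{q,-q}=g_{qp}$.

Since $D_p(\mu)$ vanishes, only the summand $r=q$ of $S$ contributes. On this hyperplane,
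$$\frac{D_p(\mu)}{[\lambda_p+\lambda_q+h]\,D_q(\lambda)}=\frac{[2\lambda_q]}{[h][\lambda_p-\lambda_q]}=-\frac{[\lambda_p-\lambda_q+h]}{[h][\lambda_p-\lambda_q]}.$$
Also $2\lambda_p+h=\lambda_p-\lambda_q$. So (3) equals (2).

(iii) Suppose $\mu_p=\omega$ with $2\omega=l+m\tau$. Then $D_p(\mu)=0$, so
$$(Rg)_{p,-p}=e^{2\pi imu}\,\frac{[c-u][u+h]}{[c][h]}\,g_{p,-p}.$$
The ratio $\theta_a(-\omega)/\theta_a(\omega)$ equals $e^{2\pi ima}$ times a constant independent of $a$. The new second parameter is $a_1-h=a_2+u$. Comparison with (1) gives (5) for $Rg$. ∎

For $w\in\mathbb C^m$, write $B\langle w\rangle=B(w_1-h,w_2-2h,\dots,w_m-mh)$. Proposition 2, together with Lemma 1(b) for $k=0$, gives
$$R_i(w_i-w_{i+1})\,B\langle w\rangle\subset B\langle w_1,\dots,w_{i+1},w_i,\dots,w_m\rangle.\tag{6}$$

## 3. The vector bundle of closed paths

Let $\mathcal V$ be the direct image of $\mathcal L_z|_Y$ under the finite map $Y\to\mathbb P^n$. Then $\Theta(z)=H^0(\mathbb P^n,\mathcal V)$. We view local sections of $\mathcal V$ as meromorphic functions on closed paths.

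**Lemma 3.**

(a) *The restrictions of the elements of $A_kB\langle z\rangle$ to closed paths lie in the stalk $\mathcal V_{\pi(\lambda^\circ)}$ and generate it. Every element of $\Theta(z)$ is such a restriction.*

(b) *For $s\in\mathbb C$ we have $\Theta(z+s)=\Theta(z)$, where $s$ is added to every coordinate.*

*Proof.* (a) The open set $\{\rho\ne0\}\times(E\setminus\{b\})^N$ is affine. Any section on its intersection with $Y$ extends to the whole open set, and so is a finite sum of products $F(\lambda)\prod f_i(y_i)$.

This applies to all sections of $\mathcal V$ over the affine set $\{\rho\ne0\}$, and these generate the stalk. Conversely, a product of regular functions is holomorphic at every point of the fibre of $Y$ over $\pi(\lambda^\circ)$.

(b) We have $|\lambda^i|^2-|\lambda^{i-1}|^2=2hy_i+h^2$. So on closed paths $y_N=\bar y$, where $\bar y=-kh-\sum_{i<N}y_i$.

Take a local section of $\mathcal L_z$ at a point of $Y$. Substitute $\bar y$ for $y_N$, and multiply by $\theta_a(y_N)/\theta_a(\bar y)$ with $a=z_N+s-Nh$. The result is a local section of $\mathcal L_{z+s}$ with the same pullbacks. ∎

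The roots are the linear forms $\alpha=\lambda_p-\lambda_q$ with $p\ne q$. Put $\alpha^\vee=\alpha$ if $q\neq-p$, and $\alpha^\vee=\alpha/2$ if $q=-p$. Each step of a path changes $\alpha^\vee(\nu^i)$ by $0$ or $\pm1$.

Fix $\epsilon\in\mathbb R^n$ with $\frac14>\epsilon_1>\dots>\epsilon_n>0$, and call $\alpha$ positive if $\alpha(\epsilon)>0$. Let $m_\alpha(\gamma)$ be the number of steps of $\gamma$ at which $\alpha^\vee$ passes from $0$ to $1$.

**Proposition 4.** *The sheaf $\mathcal V$ is locally free. Its pullback $\pi^*\mathcal V$ has a filtration whose quotients are line bundles $L(Q^\gamma)$, one for each $\gamma\in\mathcal C$, with*
$$Q^\gamma_2=\sum_{\alpha>0}m_\alpha(\gamma)\,\alpha^2.$$

*Proof.* Let $\mathcal B$ be the image of $\pi^*\mathcal V$ in $\bigoplus_\gamma j_\gamma^*\mathcal L_z$. Near $\lambda^\circ$, trivialize each summand by $\rho^k\prod_i\theta_{z_i-ih}(y_i)$. By Lemma 3, the stalk of $\mathcal B$ is then spanned over $\mathcal O_{E^n,\lambda^\circ}$ by the products $\prod f_i(y_i)$ of regular elliptic functions.

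For $\nu\in\mathbb Z^n$, write $q\prec_\nu p$ if $(\nu-\epsilon)_q<(\nu-\epsilon)_p$. Order paths lexicographically, using $\prec_\nu$ at the vertex $\nu$ where they first separate. Put
$$\Delta_\gamma=\prod_{i=1}^N\ \prod_{q\prec_{\nu^{i-1}}p_i}[\lambda^{i-1}_{p_i}-\lambda^{i-1}_q].$$

*Claim. Consider the sections of $\mathcal B$ that vanish on all closed paths $\gamma'<\gamma$. Their $\gamma$-components are exactly the multiples of $\Delta_\gamma$.*

For one inclusion, use the section
$$\gamma'\longmapsto\prod_i\ \prod_{q\prec_{\nu^{i-1}}p_i}\big(\xi(y_i(\gamma'))-\xi(\lambda_q^{i-1})\big),$$
where $p_i,\nu^i,\lambda^i$ refer to $\gamma$. It vanishes for $\gamma'<\gamma$. Its value at $\gamma$ is $\Delta_\gamma$ times a unit.

For the other inclusion, let $\mathcal H$ be a hyperplane through $\lambda^\circ$ on which $\Delta_\gamma$ vanishes to order $m>0$. It is a component of $\alpha(\lambda)+jh\equiv0$ for some root $\alpha$. The integer $j$ is unique because $h\notin\mathbb Q\Lambda$.

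By the definition of $\prec$, the order $m$ is the number of steps of $\gamma$ that leave the wall $\{\alpha=j\}\subset\mathbb R^n$ towards the side not containing $\epsilon$. Since $\gamma$ ends at $0$, each such step begins an excursion that returns to the wall.

For a subset $I$ of these $m$ excursions, let $\gamma_I$ be the closed path obtained by reflecting them in the wall. If $I\ne\emptyset$, then $\gamma_I<\gamma$. On $\mathcal H$, reflecting an excursion leaves every $y_i$ unchanged modulo $\Lambda$.

For $f=\prod f_i(y_i)$, the sum $\sum_I(-1)^{|I|}f_{\gamma_I}$ therefore factors, and $m$ of its factors are differences vanishing on $\mathcal H$. By linearity, this sum vanishes to order at least $m$ on $\mathcal H$ for every section $f$ of $\mathcal B$. If $f$ vanishes on the paths below $\gamma$, the sum equals $f_\gamma$. This proves the claim.

Thus $\mathcal B$ has a filtration with quotients $j_\gamma^*\mathcal L_z(-\operatorname{div}\Delta_\gamma)$. In particular it is locally free of rank $|\mathcal C|$.

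The sheaf $\mathcal V$ is torsion-free, because $Y$ is reduced and every component dominates $\mathbb P^n$. Its rank is at most $|\mathcal C|$, because the fibre of $Y$ over $\pi(\lambda)$ consists of the points $j_\gamma(\lambda)$. Since $\pi$ is flat, $\pi^*\mathcal V$ is torsion-free too. The surjection $\pi^*\mathcal V\to\mathcal B$ is therefore an isomorphism, and $\mathcal V$ is locally free.

Finally, the quadratic form of $j_\gamma^*\mathcal L_z$ is
$$2k|\lambda|^2+n\sum_i\lambda_{p_i}^2=\frac12\sum_i\sum_{q\ne p_i}(\lambda_{p_i}-\lambda_q)^2.$$
Subtracting the form of $\Delta_\gamma$ reverses the sign of each term with $q\prec_{\nu^{i-1}} p_i$.

Fix $\alpha>0$, and pair the steps $j\to j+1$ of $\alpha^\vee$ with the steps $j+1\to j$. Each pair contributes $\alpha^2$ if $j=0$, and $0$ otherwise. This gives the stated form. ∎

**Proposition 5.** *The bundle $\mathcal V$ is globally generated, and $H^i(\mathcal V)=0$ for $i>0$.*

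*Proof.* We use two standard facts.

- If $Q_2$ is nondegenerate with $j$ negative eigenvalues, then $L(Q)$ has cohomology only in degree $j$. If $Q_2$ is degenerate, then $L(Q)$ has no cohomology for generic linear part [BL, Chapter 3].
- If a coherent sheaf $\mathcal F$ on $\mathbb P^n$ satisfies $H^i(\mathcal F(-i))=0$ for all $i>0$, then it is globally generated and has no higher cohomology [M, Lecture 14].

Let $\mathcal N=L\big(\sum_j(2j\lambda_j^2+2b_j\lambda_j)\big)$ with generic $b_j$. By the Künneth formula, $\mathcal N\otimes\pi^*\mathcal O(-i)$ has no cohomology for $1\le i\le n$. So $\pi_*\mathcal N$ is globally generated.

Its rank and the dimension of its space of sections both equal $2^nn!=|W|$. Hence it is trivial, by the usual argument for Ulrich bundles. The projection formula gives
$$H^i(\mathcal V(-i))^{\oplus|W|}=H^i\big(E^n,\pi^*\mathcal V(-i)\otimes\mathcal N\big).$$

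By Proposition 4, the bundle on the right is filtered by line bundles with quadratic forms $Q_2^\gamma+\sum_j2(j-i)\lambda_j^2$. Each of these forms has at most $i-1$ negative eigenvalues. So $H^i$ vanishes, and the second fact applies to $\mathcal V$. ∎

Where no $\Delta_\gamma$ vanishes, $\mathcal B$ is the whole direct sum $\bigoplus j_\gamma^*\mathcal L_z$. Global generation therefore proves Theorem A(3).

## 4. Proof of Theorem A(1)

Let $\psi\in\Theta(z)$. Since $\mathcal V$ is locally free, it suffices to show that $T_\Pi\psi$ belongs to the stalk of $\mathcal V$ at the generic point of each prime divisor $\Gamma\subset\mathbb P^n$.

Choose $\lambda^\circ$ with $\pi(\lambda^\circ)\in\Gamma$. The local ring $\mathfrak o$ of $\mathbb P^n$ along $\Gamma$ is a discrete valuation ring containing $A$.

By Lemma 3, we may extend $\psi$ to $\Psi\in A_kB\langle z-dh\rangle$. Put $B'=B\langle v'-Nh\rangle$. Since $N=2k$, Lemma 1(b) gives
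$$g*\Psi\in A_kB\langle v',z\rangle\qquad\text{for }g\in B'.$$
This is the step that ties the level to the length of the chain.

By (6), $\mathcal R_{v'}(g*\Psi)$ lies in $A_kB\langle z,v'\rangle$. It is therefore a finite sum $\sum_l\Psi_l*g_l$, with $\Psi_l\in A_kB\langle z\rangle$ and $g_l\in B'$. The Yang–Baxter equation moves $\Pi$ through $\mathcal R$, giving
$$\mathsf L_\gamma\,\Pi g=\sum_l(\Psi_l)_\gamma\,\Pi g_l\qquad(\gamma\in\mathcal C).\tag{7}$$

By (6), $\Pi$ has a matrix over $A$ in the bases of Lemma 1(c). So $\mathfrak o\cdot\Pi B'$ is a free $\mathfrak o$-module, and any basis $u_1,\dots,u_r$ of it is also a basis of $U$ over the meromorphic functions.

By (7) and Lemma 3(a),
$$\mathsf L_\gamma u_j=\sum_l(\psi_{lj})_\gamma\,u_l,$$
where each $\psi_{lj}$ lies in the stalk of $\mathcal V$ along $\Gamma$. Hence $T_\Pi\psi=\sum_j\psi_{jj}$ lies in that stalk too. ∎

## 5. Proof of Theorem A(2)

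By Proposition 5, $\dim\Theta(z)=\chi(\mathcal V)$. We compute this Euler characteristic.

### 5.1 The Chern character

The algebra $\mathcal A=H^*(E^n,\mathbb C)$ is the exterior algebra on classes $\eta_j,\bar\eta_j$, normalized by $\int_E\eta\bar\eta=1$. The pullback $\pi^*$ identifies $H^*(\mathbb P^n)$ with $\mathcal A^W$, and the hyperplane class with $H=2\sum_j\eta_j\bar\eta_j$.

Put $\delta_\alpha=\alpha(\eta)\alpha(\bar\eta)$. Then $\delta_\alpha^2=0$, and the reflection $s_\alpha$ fixes every element of $\delta_\alpha\mathcal A$. Proposition 4 gives
$$\operatorname{ch}\mathcal V=\sum_{\gamma\in\mathcal C}\operatorname{wt}(\gamma),\qquad \operatorname{wt}(\gamma)=\prod_{\alpha>0}(1+\delta_\alpha)^{m_\alpha(\gamma)}.$$

Introduce commuting variables $X_p$ with $X_{-p}=X_p^{-1}$. For $\alpha=\lambda_p-\lambda_q$, write $X^\alpha=X_p/X_q$. Put
$$K(X)=\frac{X+1}{2(X-1)},\qquad\kappa_\alpha=1-\delta_\alpha K(X^\alpha),\qquad\zeta=\sum_{p\in P}X_p.$$

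For a Weyl chamber $C$, let $\kappa_C$ be the product of the $\kappa_\alpha$ over the roots positive on $C$. For $\nu\in\mathbb Z^n$ and $a\in\mathcal A$, define
$$\langle\nu,a\rangle_C=\sum_{w\in W}w(aX^\nu\kappa_C).$$
This is a Laurent polynomial in $X$. Indeed, its residue along $X^\alpha=1$ is anti-invariant under $s_\alpha$. The residue is also divisible by $\delta_\alpha$, hence invariant, and so it is zero.

We omit $C$ from the notation when it is the chamber $C(\nu)$ containing $\nu-\epsilon$.

**Lemma 6.** *The difference $\zeta^N-\operatorname{ch}\mathcal V$ is a sum of terms $\langle\nu,a\rangle$ with $\nu\ne0$.*

*Proof.* Let $\beta$ be a simple root for $C$, and put $C'=s_\beta C$. Then
$$\langle\mu,a\rangle_C=\begin{cases}\langle\mu,a\rangle_{C'}&\text{if }\beta^\vee(\mu)=0,\\ \langle\mu,(1+\delta_\beta)a\rangle_{C'}&\text{if }\beta^\vee(\mu)=-1.\end{cases}\tag{8}$$
To see this, subtract the two expressions before symmetrizing. Apart from the $s_\beta$-invariant factor $\kappa_C/\kappa_\beta$, the differences are
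$$-2a\delta_\beta X^\mu K(X^\beta)\qquad\text{and}\qquad-2a\delta_\beta \frac{X^{\mu}X^{\beta}}{X^\beta-1},$$
respectively. Both are anti-invariant under $s_\beta$, so they symmetrize to zero.

Now let $\mu=\nu+e_p$, and take a minimal gallery from $C(\nu)$ to $C(\mu)$. A root $\beta$ that turns from positive to negative along it satisfies $\beta^\vee(\nu)>\beta^\vee(\epsilon)>\beta^\vee(\mu)$.

If $\beta>0$, then $\beta^\vee(\mu)=0$. If $\beta=-\alpha<0$, then $\alpha^\vee(\nu)=0$ and $\alpha^\vee(\mu)=1$. Applying (8) along the gallery to each term of $\zeta\langle\nu,a\rangle=\sum_p\langle\nu+e_p,a\rangle_{C(\nu)}$, and iterating, we obtain
$$\zeta^N\langle0,a\rangle=\sum_{\gamma\in P^N}\langle\nu(\gamma),a\operatorname{wt}(\gamma)\rangle.\tag{9}$$

By (8), $\langle0,a\rangle_C$ is independent of $C$. Averaging over $C$ gives
$$\langle0,a\rangle=\frac{\Omega}{|W|}\sum_w w(a),\qquad\Omega=\sum_C\kappa_C.$$

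The Laurent polynomial $\Omega$ stays bounded as any one $X_j$ tends to $0$ or $\infty$. So $\Omega\in\mathcal A^W$. Its degree zero part is $|W|$, so it is invertible. Taking $a=\Omega^{-1}$ in (9) proves the lemma. ∎

### 5.2 A linear functional

Write $\oint$ for contour integration against $dX/(2\pi iX)$. In arguments of functions, we abbreviate the pair $(\eta,\bar\eta)$ to $\eta$.

A signed permutation $w$ has positive and negative cycles. Define $\Phi_w:\mathcal A[X^{\pm1}]\to\mathbb C$ by performing one operation for each cycle.

- For a positive cycle $p_1\to\dots\to p_r\to p_1$, set all $(X_{p_i},\eta_{p_i})$ equal to one pair $(X,\eta)$, and apply $\frac1r\oint\int_E$.
- For a negative cycle, set its variables $\eta_j$ equal to $0$ and its variables $X_j$ equal to $\sigma$, and sum over $\sigma=\pm1$.

Put $\Phi=|W|^{-1}\sum_w\Phi_w$. This definition makes sense for every $n\geq0$.

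Let $F(X,\eta)$ have even Grassmann parity and satisfy $F(X^{-1},-\eta)=F(X,\eta)$. In the cycle index of the groups $W$, positive and negative $r$-cycles each have weight $1/(2r)$. The exponential formula gives
$$Z_F:=\sum_{n\ge0}s^n\,\Phi\Big(\prod_{j=1}^nF(X_j,\eta_j)\Big)=\exp\sum_{r\ge1}\frac{s^r}{2r}\Big(\frac1r\oint\!\int_EF^r+\sum_{\sigma=\pm1}F(\sigma,0)^r\Big).\tag{10}$$

For $F=e^{2l\eta\bar\eta}$, this equals $(1-s)^{-l-1}$. Thus $\Phi(e^{lH})=\binom{n+l}{n}=\chi(\mathcal O(l))$. The bundles $\mathcal O(l)$ generate the Grothendieck group of $\mathbb P^n$, so
$$\Phi(\operatorname{ch}\mathcal V)=\chi(\mathcal V).\tag{11}$$

**Lemma 7.** *If $\nu\ne0$, then $\Phi\langle\nu,a\rangle=0$.*

*Proof.* **Reduction.** Let $p$ maximize $(\nu-\epsilon)_p$. Then $m=\nu_p>0$, and all the roots $\lambda_p-\lambda_q$ are positive on $C(\nu)$.

Symmetrize first over the stabilizer of $p$. This produces invariant Laurent polynomials in the other $n-1$ pairs of variables. By polarization, it suffices to prove that $\Phi(f_n)=0$ for
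$$f_n=\sum_{p\in P}X_p^m\,g(\eta_p)\prod_{q\ne p}\kappa_{\lambda_p-\lambda_q}\prod_{j\ne|p|}F(X_j,\eta_j).$$
Here $g$ is arbitrary and $F=1+\sum_it_iF_i$. The $F_i$ are Laurent polynomials invariant under $(X,\eta)\mapsto(X^{-1},-\eta)$, and $t_i$ is a formal parameter of the same parity as $F_i$. In particular, $F$ is even and invertible. We compute $\sum_ns^n\Phi(f_n)$ as a formal series in $s$ and the $t_i$.

**Contours.** The function $f_n$ is a Laurent polynomial, by the residue argument of §5.1. So in $\Phi_w(f_n)$ we may use a circle $|X|=e^{2t-1}$ for each positive cycle, and average each $t$ independently over $[0,1]$.

We evaluate the sum over $p$ term by term, substituting the odd variables first. Whenever $X_p=X_q$ is imposed identically, the factor $\kappa_{\lambda_p-\lambda_q}$ has already become $1$. For almost all radii, no other pole meets the contours.

Put
$$\ell(X,\eta)=\log(1-sF(X,\eta)),\qquad b(X)=\frac{sF(X,0)}{1-sF(X,0)}.$$
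For a Laurent polynomial $f$, let $f_+$ be half its constant term plus its terms of positive degree. Expanding $K$ on either side of $|X'|=|X|=e^{2t-1}$ gives
$$\int_0^1dt'\oint_{|X'|=e^{2t'-1}}K(X/X')f(X')=tf(X)-f_+(X).\tag{12}$$

**Terms with $p$ in a negative cycle.** Here $\eta_p=0$ and $X_p=\sigma$. Since $K(\sigma X')+K(\sigma/X')=0$, the product of the $\kappa$'s is $1$. A cycle of length $r$ offers $2r$ choices of $p$. So these terms contribute
$$Z_F\sum_\sigma\sigma^mg(0)\,\frac{b(\sigma)}{F(\sigma,0)}.\tag{13}$$

**Terms with $p$ in a positive cycle.** Write $(X_p,\eta_p)=(X,\eta)$, with $|X|=e^{2t-1}$.

Any other positive cycle, of length $r$ and with variables $(X',\eta')$, acquires the factor
$$\big(1-r\delta_-K(X/X')\big)\big(1-r\delta_+K(XX')\big),\qquad\delta_\pm=(\eta\pm\eta')(\bar\eta\pm\bar\eta').$$
A negative cycle of length $r$ acquires the factor $1-2r\eta\bar\eta K(\sigma X)$.

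Integrating against $\delta_\mp$ substitutes $\eta'=\pm\eta$. We also have
$$\delta_-\delta_+=4\eta\bar\eta\,\delta_-,\qquad K(X/X')K(XX')=K(X^2)\big(K(X/X')+K(XX')\big)-\tfrac14.$$
The symmetry $(X',\eta',t')\mapsto(1/X',-\eta',1-t')$ turns the terms containing $K(XX')$ into those containing $K(X/X')$.

By (12) and the exponential formula, all the other cycles together contribute $Z_Fe^{J(t)}$, where
$$J(t)=t\ell-\ell_++\eta\bar\eta\Big(4K(X^2)(tb-b_+)-\tfrac12\oint b-\sum_\sigma K(\sigma X)b(\sigma)\Big).$$

The cycle containing $p$ contributes
$$X^mg\sum_{r\ge1}\frac{s^r}{r}F^{r-1}\big(1-4r\eta\bar\eta K(X^2)\big)=-\frac{X^mg}{F}\big(\ell+4\eta\bar\eta K(X^2)b\big)=-\frac{X^mg}F\,\partial_tJ.$$

The integrand is therefore a derivative in $t$. Its only poles in $X\in\mathbb C^*$ are at $X=\pm1$, and the contour crosses them at $t=\frac12$. After integration in $t$, the total contribution is $Z_F$ times
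$$\int_E\oint_{|X|=1/2}\frac{X^mg}F\big(e^{J(0)}-e^{J(1)}\big)+\int_E\sum_\sigma\operatorname*{Res}_{X=\sigma}\frac{X^mg}F\big(e^{J(1/2)}-e^{J(1)}\big)\frac{dX}X.$$

In the first term,
$$\frac{e^{J(0)}-e^{J(1)}}F=s\big(1-4\eta\bar\eta K(X^2)\big)e^{J(0)}.$$
This is holomorphic for $|X|<1$. Since $m>0$, the first term vanishes.

For the second term, symmetry gives $b_+(\sigma)=b(\sigma)/2$ and $\ell_+(\sigma,0)=\ell(\sigma,0)/2$. Hence
$$\operatorname*{Res}_{X=\sigma}e^{J(t)}\frac{dX}X=2(t-1)\,b(\sigma)\,e^{(t-1/2)\ell(\sigma,0)}\,\eta\bar\eta.$$
So the second term equals $-\sum_\sigma\sigma^mg(0)b(\sigma)/F(\sigma,0)$. After multiplication by $Z_F$, it cancels (13). ∎

### 5.3 Conclusion

Lemmas 6 and 7, together with (11), give $\dim\Theta(z)=\Phi(\zeta^N)$. Take $F=e^{u(X+1/X)}$ in (10), with $u$ formal. Then
$$\sum_ns^n\,\Phi(e^{u\zeta})=(1-se^{2u})^{-1/2}(1-se^{-2u})^{-1/2}.$$
The coefficient of $s^nu^N/N!$ is the expression in Theorem A(2). ∎

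## 6. Proof of Theorem B

The space $\mathcal E$ consists of the sections of $\mathcal O(n-2)$ on $E/\{\pm1\}=\mathbb P^1$. So an element of $\mathcal E$ is determined by its values at any $n-1$ points that are distinct in $E/\{\pm1\}$. In particular, $\iota$ is injective.

**The image of $R(-h)$.** Fix a generic $\lambda$, put $u=-h$ in (3), and define
$$G(x)=S(\lambda,x+h/2)\prod_{r\in P}[x+x_r].$$
This function is entire of index $2nx^2$, and $G(-x_p)=-[c+h]\,g_{p,-p}$. Hence $g\mapsto G$ is an isomorphism from $\mathbb C^{2n}$ onto the space of entire functions of that index.

Formula (3) becomes
$$(R(-h)g)_{p,-p}=\frac{[2\lambda_p+2h]}{[c]}\cdot\frac{G(x_p)-G(-x_p)}{[2x_p]}.$$
The odd entire functions of index $2nx^2$ form the space $[2x]\,\mathcal E$. So on closed paths, $R(-h)$ and $\iota$ have the same image.

By the Yang–Baxter equation, $R(-h)$ intertwines the transfer matrices for $z=(-h,0)$ with those for $z=(0,-h)$. Thus each $M_\Pi$ is well defined, and the $M_\Pi$ commute.

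**Invariance.** By Theorem A(1), it suffices to prove that
$$\iota f\in\Theta(0,-h)\iff f\in\mathcal E\otimes Th_1^W.$$

The space $\Theta(0,-h)$ consists of all entire equivariant functions $\psi_{p,-p}$ of index
$$2|\lambda|^2+2n\lambda_p^2+2(n+2)h\lambda_p.$$
Indeed, for any $\lambda^\circ$, dividing such a function by $\rho(\lambda)\theta_{-3h}(y_2)$ gives an element of $B(-h)$, by Lemma 1(a). Lemma 3(a) then shows that the function is a section of $\mathcal V$ near $\pi(\lambda^\circ)$.

For $\vartheta\in\mathcal E$, the function $[2\lambda_p+2h]\vartheta(x_p)$ has index $2n\lambda_p^2+2(n+2)h\lambda_p$. This proves the implication from right to left.

Conversely, suppose $\iota f\in\Theta(0,-h)$. Since $\iota$ is injective, $f$ is $W$-invariant and of level one. It remains to show that $f$ has no poles.

For each $j$, we can recover $f$ by interpolation from the components with $p\in\{1,\dots,n\}\setminus\{j\}$. The only possible poles are along $2\lambda_p+2h\equiv0$ and $x_p\equiv\pm x_q$, for distinct $p,q$ in this set. So every polar hyperplane of $f$ is parallel to $e_j$. This holds for all $j$, which is impossible. Hence $f$ is entire.

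**The explicit formula.** Fix the auxiliary step $r$, and an output path $(p,-p)$ with $p\ne\pm r$. In $R_2(u+h)R_1(u)$, only the input paths $(p,-p)$ and $(-r,r)$, based at $\lambda+he_r$, contribute.

By (2), the first has weight
$$\frac{[c-u][u][x_p-x_r+h]}{[c][h][x_p-x_r]}\cdot\frac{[c-u-h][u+h][x_p+x_r-h]}{[c][h][x_p+x_r]}.$$
By (3) and (2), the second has weight
$$-\frac{[u][x_p+x_r+c-u]}{[c][x_p+x_r]}\,\frac{D_p(\lambda+he_p)}{D_r(\lambda)}\cdot\frac{[c-u-h][x_p+x_r+u+h]}{[c][x_p+x_r]}.$$

The corresponding components of $\iota f$ are $[2\lambda_p+2h]f(\lambda+he_r;x_p)$ and $-[2\lambda_r]f(\lambda+he_r;x_r)$. We also have
$$D_p(\lambda+he_p)=\frac{[2\lambda_p+2h]}{[h][2x_p]}\prod_{q\in P}[x_p+x_q],\qquad b_r(-x_p)=0.$$
Substituting these shows that the $r$-th summand of (4) has the correct value at $x=x_p$ for every $p\ne\pm r$.

That summand is even in $x$ and has index $(2n-4)x^2$. Its apparent poles at $2x\equiv0$ cancel by evenness. At $x=-x_r$, the residues of its two terms cancel because
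$$\prod_{q\ne\pm r}\frac{[\lambda_q-\lambda_r]}{[\lambda_r+\lambda_q]}=1.$$
By evenness there is no pole at $x=x_r$ either. The summand therefore belongs to $\mathcal E$, and it is determined by the $2n-2$ values just computed. This proves (4). ∎
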